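\documentclass[preprint,1p,authoryear]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{frontmatter}
\title{On the semimartingale property in the three-dimensional Edwards model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be the three-dimensional polymer measure with an arbitrary positive
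coupling constant. We prove that $\nu$ has no logarithmic derivative in any
non-zero direction, which settles a problem of \cite{AKLN}. For each non-zero
Cameron--Martin direction $h$, the total variation distance between $\nu$ and
its translate by $sh$ has exact order $|s|^{1/2}$. A local form of the lower
bound shows that no non-zero linear functional of the diffusion associated with
$\nu$ is a semimartingale. We also prove that the polymer path itself, which is
a Dirichlet process by \cite{Kus}, is not a semimartingale. Its law is even
singular to the law of every semimartingale.
\end{abstract}

\begin{keyword}
polymer measure\sep Westwater process\sep semimartingale property\sep
logarithmic derivative
\MSC 60K35\sep 60G44\sep 60J46\sep 60J55
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $P$ be the Wiener measure on $\cW=C_0([0,1],\R^3)$, let $H$ be its
Cameron--Martin space, and let $p_a$ be the centred Gaussian density on $\R^3$
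with covariance $a\,\mathrm{Id}$. For a Borel set $D\subset[0,1]^2$ put
\[
  \alpha^a_D(\omega)=\iint_D p_a(\omega_u-\omega_t)\,dt\,du,\qquad
  \alpha_D(\omega)=\liminf_{k\to\infty}\alpha_D^{2^{-k}}(\omega).
\]
If $D$ is the intersection of a rectangle with $\{u-t\ge\eps\}$, where
$\eps>0$, then $\alpha^a_D$ converges $P$-almost surely as $a\to0$, see
\citet[Proposition 2.1]{Bol}. The limit is the intersection local time. Fix
$\lambda>0$. The polymer measure of the Edwards model is the weak limit
\begin{equation}\label{eq:nu}
  \nu=\lim_{\eps\to0}\nu_\eps,\qquad
  d\nu_\eps=\mathrm{const}\cdot\exp\bigl(-\lambda\alpha_{\{u-t\ge\eps\}}\bigr)\,dP.
\end{equation}
It was first constructed by \cite{Wes80}. The convergence in \eqref{eq:nu} was
proved by \cite{Bol} for small $\lambda$, and by \cite{AZ} for all $\lambda$.
The coordinate process under $\nu$ is called the Westwater process.

\cite{AKLN} proved that $\nu$ is quasi-invariant under translations with a
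bounded second derivative. They used this to construct the stochastic
quantization of $\nu$, which is a $\nu$-symmetric diffusion $X$ on $\cW$. In
Section 1.3 of their paper they leave open whether $\nu$ has a logarithmic
derivative along such a direction $h$, that is, whether there is
$b_h\in L^1(\nu)$ with
\begin{equation}\label{eq:ibp}
  \int\partial_hv\,d\nu=-\int v\,b_h\,d\nu,\qquad v\in\FC .
\end{equation}
Here $\FC$ consists of the functions $F(\ell_1,\dots,\ell_k)$ with
$F\in C_b^\infty(\R^k)$ and $\ell_i\in\cW'$. They point out that this is what is
needed to describe $X$ by a stochastic differential equation, as in \cite{AR}.
For the planar model, which is equivalent to the Wiener measure, negative
results on smoothness are known, see \cite{AHZ} and the discussion in
\cite{AKLN}. In dimension three $\nu$ is singular to $P$ by \cite{Wes82}.

We show that \eqref{eq:ibp} fails for every $h\neq0$, and that $\ell(X)$ is not
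a semimartingale for any non-zero $\ell\in\cW'$. We also determine the
regularity that $\nu$ does have: a translation by $sh$, where
$h\in H\setminus\{0\}$, moves it by an amount of exact order $|s|^{1/2}$.

Semimartingale functions of a Markov process satisfy a bounded variation
condition. This principle is due to \cite{CJPS}, and for Dirichlet forms to
\cite{Fuk}. The method of contradicting such a condition by Brownian-type
oscillation in the space variable is used for inverse flows in \cite{PB}. In
Section \ref{sec:diffusion} we derive the condition that we need. It says that
on a set of positive measure the density of the translate by $sh$ is $1+O(s)$.

To contradict it, we cut the path into short pieces and reflect each piece, or
not, through the midpoint of its chord. These operations are described in
Section \ref{sec:cut}. The logarithm of the density is a quadratic polynomial in
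the signs that encode the reflections. The renormalization does not enter its
quadratic coefficients, and in Section \ref{sec:shift} we show that they produce
fluctuations of order $|s|^{1/2}$.

In Section \ref{sec:west} we apply the same reflections to the Westwater
process. \cite{Kus} proved that it is a Dirichlet process. As far as we know, it
has not been decided whether it is a semimartingale. We prove that its law is
singular to all semimartingale laws, which strengthens the singularity theorem
of Westwater. The estimates on $\nu_\eps$ are proved in Section \ref{sec:tech}.

We write $\mu[F]=\int F\,d\mu$, $\|\mu\|$ for the total variation norm, and
$\tau_h\mu$ for the image of $\mu$ under $\omega\mapsto\omega+h$. When $h$ is
fixed, $f_s$ is the density of the part of $\tau_{sh}\nu$ that is absolutely
continuous with respect to $\nu$. The positive constants $c,C$ depend only on
$\lambda$, while $c',C'$ may also depend on the other fixed data.

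\section{Semimartingale functionals of the polymer diffusion}\label{sec:diffusion}

For $v\in\FC$ let $\nabla v$ be the $H$-valued gradient. By the main theorems of
\cite{AKLN}, the form $\cE(u,v)=\nu[\langle\nabla u,\nabla v\rangle_H]$ is
closable on $L^2(\nu)$, and its closure is a quasi-regular Dirichlet form
associated with a conservative $\nu$-symmetric diffusion $(X_t,\PP_\omega)$.
Denote its semigroup by $Q_t$. The gradient extends to the domain $D(\cE)$, and
it obeys the product rule on the algebra of bounded elements.

Let $\ell\in\cW'$. We have $\sup_t\nu[|\omega_t|^2]<\infty$ by Proposition
\ref{prop:cut} below. So $\ell\in L^2(\nu)$, and by truncation $\ell\in D(\cE)$.
Its gradient is a constant $h\in H$, which is non-zero if $\ell\ne0$. The
Fukushima decomposition \citep[Theorem VI.2.5]{MR} reads
\[
  \ell(X_t)-\ell(X_0)=M_t+N_t ,
\]
where $M$ is a square integrable martingale additive functional, and $N$ is a
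continuous additive functional with $\E_\nu[N_t^2]=o(t)$ as $t\to0$.

\begin{theorem}\label{thm:diffusion}
Let $\ell\in\cW'$ be non-zero. Then $\PP_\nu$-almost surely $N$ has infinite
variation on every non-degenerate interval. The process $\ell(X)$ is not a
semimartingale in the filtration of $X$ under $\PP_\nu$, and the same holds
under $\PP_\omega$ for $\nu$-almost every $\omega$.
\end{theorem}

We use the following observation on a finite measure $\mu$:
\begin{equation}\label{eq:lip}
  |\mu[\partial_hv]|\le C'\|v\|_\infty\ \text{ for all }v\in\FC
  \quad\Longrightarrow\quad \|\tau_{sh}\mu-\mu\|\le C'|s|.
\end{equation}
To see this, integrate the hypothesis for $v(\cdot+rh)$ over $r$ between $0$ and
$s$, and take the supremum over $v\in\FC$ with $\|v\|_\infty\le1$.

\begin{proof}[Proof of Theorem \ref{thm:diffusion}]
Let $V_t\in[0,\infty]$ be the variation of $N$ on $[0,t]$. Suppose that
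$\PP_\nu(V_t<\infty)>0$ for some $t>0$. Let $w:\cW\to[0,1]$ be a Borel version
of
\[
  w(\omega)=\E_\omega\int_0^\infty e^{-r-V_r}\,dr .
\]
Then $\nu[w]>0$. By the additivity of $V$ and the Markov property,
\begin{equation}\label{eq:w}
  w(\omega)\le t+\E_\omega[e^{-V_t}w(X_t)]\qquad\text{for $\nu$-almost every }\omega .
\end{equation}
It follows that $\nu[w(w-Q_tw)]\le t$ for all $t$, so $w\in D(\cE)$. Integrating
\eqref{eq:w} against the invariant measure $\nu$ also gives
$\E_\nu[(1-e^{-V_t})w(X_t)]\le t$. Since $|N_t|\le2(1-e^{-V_t})+N_t^2$, we get
\begin{equation}\label{eq:wN}
  \E_\nu[w(X_t)|N_t|]\le2t+o(t).
\end{equation}

For $g\in D(\cE)$ we have
\[
  \E_\nu[g(X_0)N_t]=\nu[g(Q_t\ell-\ell)]=-t\,\cE(g,\ell)+o(t).
\]
Here $g(X_0)$ can be replaced by $g(X_t)$, by the Schwarz inequality and
$\E_\nu[(g(X_t)-g(X_0))^2]\le2t\cE(g,g)$. Take $g=vw^j$ with $v\in\FC$ and
$j\in\{1,2\}$. Then \eqref{eq:wN} yields $|\cE(vw^j,\ell)|\le2\|v\|_\infty$, and
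the product rule yields $|\nu[w^j\partial_hv]|\le C'\|v\|_\infty$. Applying
\eqref{eq:lip} to $w^j\nu$ and keeping the absolutely continuous parts, we get
\[
  \nu\bigl[\,|w(\cdot-sh)^jf_s-w^j|\,\bigr]\le C'|s|,\qquad j=1,2 .
\]

Choose $\eta>0$ such that $E=\{w\ge\eta\}$ has positive measure. On $E$ put
$a_j=w(\cdot-sh)^jf_s/w^j$. Then $f_s=a_1^2/a_2$ whenever $a_2>0$, so
$1\wedge|f_s-1|\le5(|a_1-1|+|a_2-1|)$. We obtain the necessary condition
\[
  \nu[\one_E\,(1\wedge|f_s-1|)]\le C'|s| .
\]
By Theorem \ref{thm:shift}(i) below, the left hand side is at least
$c'|s|^{1/2}$ for small $s$. This contradiction shows that $V_t=\infty$ almost
surely for each $t>0$. By stationarity the same holds for the variation on each
interval with rational endpoints, which proves the first claim.

The sums $\sum_{k\le n}(N_{k/n}-N_{(k-1)/n})^2$ tend to zero in $L^1(\PP_\nu)$,
hence almost surely along a subsequence. This and the first claim also hold
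$\PP_\omega$-almost surely for $\nu$-almost every $\omega$. If $\ell(X)$ were a
semimartingale under one of these measures, then $N$ would be a continuous
semimartingale with $[N]_1=0$. It would then have finite variation on $[0,1]$,
which is false.
\end{proof}

\section{Cutting and flipping the path}\label{sec:cut}

For $T\le1$ define $\nu^T_\eps$ as in \eqref{eq:nu}, but on the time interval
$[0,T]$. Brownian scaling turns it into the measure on $\cW$ with coupling
$\lambda\sqrt T$ and cutoff $\eps/T$, so it has a weak limit $\nu^T$. Let $\pi$
be a partition of $[0,T]$ into finitely many intervals, which we call blocks. We
denote by $\nu^\pi$ the law of the path whose increments on the blocks $I\in\pi$
are independent, with laws $\nu^{|I|}$. The measure $\nu^\pi_\eps$ is defined in
the same way.

We write $I<I'$ if $\sup I\le\inf I'$, and then put
$\alpha(I,I')=\alpha_{I\times I'}$ and $\alpha^a(I,I')=\alpha^a_{I\times I'}$.
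Note that $\alpha(I,I')$ depends only on the differences $\omega_u-\omega_t$
with $t\in I$, $u\in I'$, and it vanishes if they are bounded away from zero.
Let $J_\pi$ be the sum of $\alpha(I,I')$ over all pairs of blocks $I<I'$.

The decomposition into independent pieces goes back to \cite{Wes80}, and the
intersection local time under $\nu$ was studied by \cite{Zhou}. We need the
following quantitative statement, which is proved in Section \ref{sec:tech}.

\begin{proposition}\label{prop:cut}
Let $\pi$ be a partition of $[0,T]$, where $T\le1$.
\begin{enumerate}[(i)]
\item $J_\pi$ is finite $\nu^\pi$-almost surely, and
  $\nu^T=c_\pi e^{-\lambda J_\pi}\nu^\pi$ with
  $1\le c_\pi\le\exp(C\sum_{I\in\pi}|I|^{1/2})$.
\item Under $\nu^T$ the endpoint $\omega_T$ has a density $q_T$, and
  $|q_T-p_T|\le C\sqrt T\,p_{2T}$.
\item If $I<I'$ are blocks of length at most $r$, then
  $\nu^\pi[(\alpha^a(I,I')-\alpha(I,I'))^2]\le C\sqrt{ra}$. The lower limit
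  defining $\alpha(I,I')$ is almost surely a limit.
\end{enumerate}
\end{proposition}

In particular all the measures $\nu^\pi$ on $\cW$ are equivalent, and
$\alpha(I,I')$ is almost surely additive in each argument.

The \emph{flip} of an interval $[r,r']$ replaces $\omega_t$ by
$\omega_r+\omega_{r'}-\omega_{r+r'-t}$ for $t\in[r,r']$, and leaves the rest of
the path unchanged. Its lattice version is used for the simulation of
self-avoiding walks in \cite{MOS}. The flip of $[0,T]$ preserves $\nu^T_\eps$,
and therefore $\nu^T$. So $\nu^\pi$ is invariant under the flip of each of its
blocks, and flips preserve the null sets of $\nu$.

From now on $n$ is a power of two and $\delta=n^{-1/2}$. Let $\pi_n$ be the
partition into the \emph{cells} $I_i=[(i-1)/n,i/n]$. For $\sigma\in\{-1,1\}^n$
let $\omega^\sigma$ be the path obtained by flipping the cells with
$\sigma_i=-1$. The values at the times $i/n$ are not changed by this operation.

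Let $P_2$ be the law of $\sqrt2\,\omega$ under $P$. We call a finite measure on
paths \emph{tame} if its marginal at any $k$ times is at most $C_k$ times the
same marginal of $P_2$, where $C_k$ depends only on $k$ and $\lambda$. If $\pi$
has at most five blocks, then $\nu^\pi$ is tame: cut the blocks at the $k$ times
and use parts (i) and (ii) of the proposition.

If in addition the blocks are unions of cells, then the law of $\omega^\sigma$
under $\nu^\pi$ is tame, uniformly in $n$ and $\sigma$. Indeed, we may first cut
out the cells containing the $k$ times, at the cost of a factor $C_k$. The new
measure is invariant under the flips of these cells, and the other flips do not
affect the marginal.

\begin{lemma}\label{lem:moments}
Let $\mu$ be tame and $I<I'$. Let $\zeta$ be a real linear function of the
values of the path at three or fewer times, with $P[\zeta^2]\le1$. Then
\begin{gather*}
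  \mu[(1+\zeta^2)\alpha(I,I')]\le C\int_I\int_{I'}(u-t)^{-3/2}du\,dt
  \le C(|I|\wedge|I'|)^{1/2},\\
  \mu[(1+\zeta^2)\alpha(I,I')^2]\le C\,(|I|\wedge|I'|).
\end{gather*}
\end{lemma}

\begin{proof}
By Fatou's lemma and tameness it is enough to treat $\alpha^a$ under $P_2$.
Weighting $P_2$ by factors $p_a(\omega_u-\omega_t)$ gives a multiple of a
centred Gaussian measure with smaller covariance. So $1+\zeta^2$ contributes at
most a factor $3$, and the first line follows.

For $t,t'\in I$ and $u,u'\in I'$ put $x=|t-t'|$, $y=|u-u'|$ and
$z=u\wedge u'-t\vee t'$. The increments of a linear Brownian motion over $[t,u]$
and $[t',u']$ have a covariance matrix with determinant at least $z(x+y)$. Hence
\[
  P_2[p_a(\omega_u-\omega_t)p_a(\omega_{u'}-\omega_{t'})]\le Cz^{-3/2}(x+y)^{-3/2}.
\]
In the variables $(t\vee t',u\wedge u')$ and $(x,y)$, each of the two factors
has integral at most $C(|I|\wedge|I'|)^{1/2}$.
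\end{proof}

For $I=[r,r+T]$ let $\hat\omega^I\in\cW$ be the rescaled piece
$t\mapsto T^{-1/2}(\omega_{r+Tt}-\omega_r)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[(i)]
\item The law of $\hat\omega^{[0,T]}$ under $\nu^T$ tends weakly to $P$ as
  $T\to0$.
\item If $F$ is bounded and continuous, and $G$ is bounded and Lipschitz on
  $\cW$, then $\nu[G\,F(\hat\omega^I)]\to\nu[G]P[F]$ as $|I|\to0$,
  $I\subset(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The laws in (i) are tight by tameness and Kolmogorov's criterion. By Proposition
\ref{prop:cut}(i) and (ii), each finite dimensional marginal of a limit point is
at most the marginal of $P$, so the two are equal.

For (ii) apply Proposition \ref{prop:cut}(i) with $\pi=\{I^-,I,I^+\}$. Dropping
the two terms of $J_\pi$ that involve $I$ costs $O(|I|^{1/2})$, and replacing
the third by $\alpha^a(I^-,I^+)$ costs $O(a^{1/4})$. For fixed $a$ the function
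$G_a=Ge^{-\lambda\alpha^a(I^-,I^+)}$ is bounded and Lipschitz, uniformly in $I$.
So, with an error $o(1)$, we can evaluate it at the path $\omega^\circ$ obtained
by setting the increments on $I$ equal to zero. By independence,
\[
  \nu[G\,F(\hat\omega^I)]
  =c_\pi\nu^\pi[G_a(\omega^\circ)]\,\nu^\pi[F(\hat\omega^I)]+O(a^{1/4})+o(1).
\]
Compare this with the case $F=1$, use (i), and let $a\to0$.
\end{proof}

\section{The polymer measure has no logarithmic derivative}\label{sec:shift}

\begin{theorem}\label{thm:shift}
\begin{enumerate}[(i)]
\item Let $h\in\cW\setminus\{0\}$, and let $E$ be a Borel set with $\nu(E)>0$.
  Then there is $c'>0$ such that
  \[
    \liminf_{s\to0}\nu\bigl(E\cap\{|f_s-1|\ge c'|s|^{1/2}\}\bigr)>0 .
  \]
\item For every $h\in H$ we have $\|\tau_h\nu-\nu\|\le C\|h\|_H^{1/2}$.
\end{enumerate}
\end{theorem}

Since $\|\tau_{sh}\nu-\nu\|\ge\nu[|f_s-1|]$, the theorem and \eqref{eq:lip} give
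the following.

\begin{corollary}
For $h\in H\setminus\{0\}$ we have $\|\tau_{sh}\nu-\nu\|\asymp|s|^{1/2}$ as
$s\to0$. For $h\in\cW\setminus\{0\}$ the formula \eqref{eq:ibp} cannot hold,
even with an arbitrary finite signed measure in place of $b_h\,d\nu$.
\end{corollary}

Before the proof we introduce the quadratic coefficients. Let $\E_\sigma$ be the
uniform average over $\sigma\in\{-1,1\}^n$. For $i<j$ put
$\alpha_{ij}=\alpha_{ji}=\alpha(I_i,I_j)$. The value
$\alpha_{ij}(\omega^\sigma)$ depends on $\sigma$ only through $\sigma_i$ and
$\sigma_j$. Let
\[
  \gamma_{ij}(\omega)=\E_\sigma[\sigma_i\sigma_j\alpha_{ij}(\omega^\sigma)],
  \qquad
  \alpha^*_{ij}(\omega)=4\,\E_\sigma[\alpha_{ij}(\omega^\sigma)] .
\]
Given $h$ and $K,\eta>0$, let $\cC$ be the random set of pairs $i<j$ such that
\begin{enumerate}[(a)]
\item $|h_u-h_t|\ge\eta$ for all $t\in I_i$ and $u\in I_j$;
\item $\diam\omega(I_i)\le K\delta$, $\diam\omega(I_j)\le K\delta$ and
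  $|\omega_{j/n}-\omega_{i/n}|\le2K\delta$.
\end{enumerate}

\begin{lemma}\label{lem:coeff}
For $h\in\cW\setminus\{0\}$ and $\theta>0$ there are $K,\eta,b>0$ such that, for
all large $n$,
\[
  \nu\Bigl(\sum_{(i,j)\in\cC}\gamma_{ij}^2\ge b\delta\Bigr)\ge1-\theta .
\]
\end{lemma}

The lemma and part (ii) of the theorem are proved in the two subsections below.

\begin{proof}[Proof of Theorem \ref{thm:shift}(i)]
Take $K,\eta,b$ from Lemma \ref{lem:coeff} with $\theta=\nu(E)/4$. For small
$s\ne0$ let $n$ be the least power of two with $4K\delta<|s|\eta$. Then $\delta$
is comparable to $|s|$. Write $J=J_{\pi_n}=\sum_{i<j}\alpha_{ij}$.

We first compare $\nu$ with uniformly random flips. Since $\nu^{\pi_n}$ is
invariant under the flips of the cells, Proposition \ref{prop:cut}(i) gives
\[
  \nu[F]=\nu[\langle F\rangle],\qquad\text{where}\quad
  \langle F\rangle(\omega)=
  \frac{\E_\sigma[F(\omega^\sigma)e^{-\lambda J(\omega^\sigma)}]}
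       {\E_\sigma[e^{-\lambda J(\omega^\sigma)}]} .
\]
Changing $\sigma_i$ changes $J(\omega^\sigma)$ by at most
$\sum_{j\ne i}\alpha^*_{ij}$. Put $U=\sum_i(\sum_{j\ne i}\alpha^*_{ij})^2$. The
bounded differences inequality \citep{McD}, in its exponential form, gives
\[
  \E_\sigma\exp\bigl(\pm\lambda(J(\omega^\sigma)-\E_\sigma J(\omega^\sigma))\bigr)
  \le e^{\lambda^2U/8}.
\]
So, by the Schwarz inequality, every Borel set $\Lambda$ satisfies
\begin{equation}\label{eq:orbit}
  \langle\one_\Lambda\rangle\ge
  \frac{(\E_\sigma\one_\Lambda(\omega^\sigma))^2}
       {\E_\sigma[e^{\lambda J(\omega^\sigma)}]\,\E_\sigma[e^{-\lambda J(\omega^\sigma)}]}
  \ge e^{-\lambda^2U/4}(\E_\sigma\one_\Lambda(\omega^\sigma))^2 .
\end{equation}
The sum $\sum_{j>i}\alpha^*_{ij}$ equals the sum of four variables
$\alpha(I_i,[i/n,1])(\omega^\sigma)$ with deterministic $\sigma$, and similarly
for $j<i$. Lemma \ref{lem:moments} thus gives $\nu[U]\le C$. Hence there is
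$U_0$ such that, for small $s$, the event
\[
  \Omega_s=\Bigl\{U\le U_0,\ \sum_{\cC}\gamma_{ij}^2\ge b\delta\Bigr\}
\]
has measure at least $1-\nu(E)/2$.

Next we compute $f_s$. Both $\tau_{sh}\nu^{\pi_n}$ and $\nu^{\pi_n}$ are product
measures. So the absolutely continuous part of the first with respect to the
second has a density $\prod_ig_i$, where $g_i$ is a finite non-negative function
of the increments on $I_i$. Therefore
\[
  f_s(\omega)=e^{\lambda J(\omega)-\lambda J(\omega-sh)}\prod_ig_i(\omega).
\]
The function $J(\cdot-sh)$ is finite $\tau_{sh}\nu^{\pi_n}$-almost surely, hence
$\nu$-almost surely on $\{\prod_i g_i>0\}$. For almost every $\omega$ these
facts hold at all the paths $\omega^\sigma$. Fix such an $\omega\in\Omega_s$.

If $g_i(\omega^\sigma)=0$ for some $i$ and $\sigma$, then $f_s(\omega^\sigma)=0$
for at least half of all $\sigma$, because $g_i(\omega^\sigma)$ depends only on
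$\sigma_i$.

Otherwise $L(\sigma)=\log f_s(\omega^\sigma)$ is a sum of finite terms, each of
which depends on at most two signs. So $L$ is a polynomial of degree at most
two. For $(i,j)\in\cC$, $t\in I_i$ and $u\in I_j$ we have
\[
  |\omega^\sigma_u-\omega^\sigma_t|\le4K\delta<|s|\eta\le|s|\,|h_u-h_t| .
\]
Thus $\alpha_{ij}(\omega^\sigma-sh)=0$ for all $\sigma$, and the coefficient of
$\sigma_i\sigma_j$ in $L$ is exactly $\lambda\gamma_{ij}$. By orthogonality
$\E_\sigma L^2\ge\lambda^2b\delta$. Bonami's inequality for degree two states
that $\E_\sigma L^4\le81(\E_\sigma L^2)^2$, see \citet[Section 9.1]{OD}. By the
Paley--Zygmund inequality, $L^2\ge\lambda^2b\delta/4$ for a proportion at least
$1/144$ of all $\sigma$.

In both cases $\Lambda_s=\{|f_s-1|\ge c'|s|^{1/2}\}$ satisfies
$\E_\sigma\one_{\Lambda_s}(\omega^\sigma)\ge1/144$, for a suitable $c'>0$ and
all small $s$. By \eqref{eq:orbit},
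$\langle\one_{\Lambda_s}\rangle\ge\kappa:=144^{-2}e^{-\lambda^2U_0/4}$ almost
surely on $\Omega_s$.

Finally, let $E'$ be an event determined by finitely many dyadic times. For
small $s$ it is invariant under the flips of the cells, so
$\nu(E'\cap\Lambda_s)\ge\kappa\,\nu(E'\cap\Omega_s)$. It follows that
\[
  \liminf_{s\to0}\nu(E\cap\Lambda_s)\ge\kappa\,\nu(E)/2-2\nu(E\triangle E').
\]
The last term can be made arbitrarily small, and neither $\kappa$ nor $c'$
depends on $E'$.
\end{proof}

\subsection{Size of the quadratic coefficients}

\begin{proof}[Proof of Lemma \ref{lem:coeff}]
\emph{One pair of cells.} Let $A=[r-T,r]$ and $B=[r+T,r+2T]$, where $r,T$ are
dyadic rationals. Let $\pi$ be a partition with dyadic endpoints that has $A$,
$[r,r+T]$ and $B$ among its blocks. We claim that there are $K,T_0$, depending
only on $\lambda$, such that for $T\le T_0$ and large $n$
\begin{equation}\label{eq:onepair}
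  \nu^\pi[\,|\gamma_{ij}|\one_{(i,j)\in\cC}]\ge cT^{-3/2}\delta^4
\end{equation}
whenever $I_i\subset A$, $I_j\subset B$ and (a) holds.

Let $\beta(\omega)$ be the first coordinate of
$\int_0^1(\omega_t-\omega_1/2)\,dt$. It is a non-degenerate Gaussian variable
under $P$. Put $\beta_i=\beta(\hat\omega^{I_i})$. Let $\Omega_{ij}$ be the event
that $|\beta_i|,|\beta_j|\ge1/K$ and that the ranges of $\hat\omega^A$,
$\hat\omega^B$, $\hat\omega^{I_i}$, $\hat\omega^{I_j}$ have diameter at most
$K$. By Proposition \ref{prop:cut}(i), the law of the increments on a cell is at
most $C\nu^{1/n}$. So Lemma \ref{lem:local}(i) provides $K$ and $T_0$ such that
$\nu^\pi(\Omega_{ij})\ge1/2$. By Proposition \ref{prop:cut}(ii) we can decrease
$T_0$ so that $q_T(z)\ge cT^{-3/2}$ for $|z|\le3K\sqrt T$.

If (b) fails on $\Omega_{ij}$, then the two pieces are disjoint however they are
flipped, and $\gamma_{ij}=0$. It is therefore enough to bound
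$\nu^\pi[|\gamma_{ij}|\one_{\Omega_{ij}}]$ from below.

Let $m_j$ be one half of the difference between the occupation measures of
$(\omega_u-\omega_{r+T})_{u\in I_j}$ before and after the flip of $I_j$. Define
$m_i$ in the same way from $(\omega_r-\omega_t)_{t\in I_i}$, and let
$m=m_i*m_j$. If $\gamma^a_{ij}$ is defined with $\alpha^a$ in place of $\alpha$,
then
\[
  \gamma^a_{ij}=\int p_a(z+y)\,m(dy),\qquad z=\omega_{r+T}-\omega_r .
\]
Here $z$ has density $q_T$, and it is independent of $m$ and $\Omega_{ij}$. On
$\Omega_{ij}$ the signed measure $m$ is carried by a ball of radius $2K\delta$
whose centre $y^0$ satisfies $|y^0|\le2K\sqrt T$. The measures $m_i$ and $m_j$
have mass zero, and the integrals of the first coordinate against them are
$-\delta^3\beta_i$ and $\delta^3\beta_j$. So on $\Omega_{ij}$
\[
  4K^2\delta^2\|m\|\ge\Bigl|\int(y_1-y^0_1)^2\,m(dy)\Bigr|
  =2\delta^6|\beta_i\beta_j|\ge2\delta^6/K^2 .
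\]
For fixed $n$ the measure $\nu^\pi$ is dominated by a multiple of $\nu^{\pi_n}$,
so $\gamma^a_{ij}\to\gamma_{ij}$ in $L^1(\nu^\pi)$ by Proposition
\ref{prop:cut}(iii). Integrate over $z$ first and let $a\to0$. When
$2\delta<\sqrt T$, Fatou's lemma and the lower semicontinuity of the total
variation give
\[
  \nu^\pi[|\gamma_{ij}|\one_{\Omega_{ij}}]
  \ge cT^{-3/2}\nu^\pi[\,\|m\|\one_{\Omega_{ij}}].
\]
This proves \eqref{eq:onepair}.

\emph{One pair of blocks.} Call $(A,B)$ as above \emph{good} if $T\le T_0$ and
$h_t\neq h_u$ on at least a third of $A\times B$. For a good pair and small
$\eta$ we have $|h_u-h_t|\ge2\eta$ on at least a quarter of $A\times B$. Then,
for large $n$, condition (a) holds for at least a quarter of the
$T^2\delta^{-4}$ pairs of cells in $A\times B$.

Let $S$ be the sum of $|\gamma_{ij}|$ over the pairs of $\cC$ with
$I_i\times I_j\subset A\times B$. By \eqref{eq:onepair},
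$\nu^\pi[S]\ge c\sqrt T$. Also, $S$ is at most the average of four variables
$\alpha(A,B)(\omega^\sigma)$, and its law does not depend on the blocks outside
$[r-T,r+2T]$. Hence $\nu^\pi[S^2]\le CT$ by Lemma \ref{lem:moments}. By the
Paley--Zygmund inequality there is $p>0$, depending only on $\lambda$, such that
\begin{equation}\label{eq:try}
  \nu^\pi(S\ge c\sqrt T)\ge p .
\end{equation}

Every interval on which $h$ is not constant contains a good pair. Indeed, take
interior points $t_1<t_2$ with $h_{t_1}\ne h_{t_2}$, and an open half-space that
contains $h_{t_1}$ and whose closure misses $h_{t_2}$. For small $T$, the
proportion of $t\in[x,x+T]$ for which $h_t$ is in the half-space moves
continuously from $1$ to $0$ as $x$ goes from $t_1$ to $t_2$. Take $A=[x,x+T]$
with a dyadic $x$ for which this proportion is between $1/3$ and $2/3$.

\emph{Independent trials.} Given $k$, take an interval of length $k^{-2}$ on
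which $h$ is not constant. It contains $k$ disjoint intervals with the same
property, and we choose a good pair in each. Let $\pi$ be the partition
generated by these pairs, and let $\eta$ be small enough for all of them. Then
$\sum_{I\in\pi}|I|^{1/2}\le6$, so $\nu\le C\nu^\pi$ with $C$ independent of $k$.
The $k$ sums $S$ are independent under $\nu^\pi$. By \eqref{eq:try} there is
$b_1>0$ such that, for large $n$,
\[
  \nu\Bigl(\sum_{\cC}|\gamma_{ij}|<b_1\Bigr)\le C(1-p)^k .
\]
Fix $k$ so that the right hand side is at most $\theta/2$.

By the uniform continuity of $h$, condition (a) keeps $(j-i)/n$ away from zero.
So tameness gives $\nu[\#\cC]\le C'n^2\delta^3=C'/\delta$. The claim follows
from Markov's inequality and
$\#\cC\cdot\sum_\cC\gamma_{ij}^2\ge(\sum_\cC|\gamma_{ij}|)^2$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:shift}(ii)]
We may assume $\|h\|_H\le1$. By lower semicontinuity it is enough to prove the
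bound for $\nu_\eps$, uniformly in $\eps$. For a dyadic interval $I$ let
$\psi_I$ be the square root of the density of $\nu_\eps^{|I|}$ with respect to
the Wiener measure, viewed as a function of the increments on $I$. Let
$\psi_I^h$ be the same for its translate by the increments of $h$ on $I$. Put
$d_I=\|\psi_I-\psi^h_I\|_{L^2(P)}$.

Let $I',I''$ be the halves of $I$, and $D=(I'\times I'')\cap\{u-t\ge\eps\}$. By
\eqref{eq:gibbs} and Lemma \ref{lem:gauss} below,
\[
  \psi_I=c_Ie^{-\lambda\alpha_D/2}\psi_{I'}\psi_{I''},\qquad
  \psi^h_I=c_Ie^{-\lambda\alpha_D(\cdot-h)/2}\psi^h_{I'}\psi^h_{I''},
\]
where $c_I\le\exp(C|I|^{1/2})$. Lemma \ref{lem:alpha} with $a=b\to0$ gives
\[
  \bigl\|(\alpha_D-\alpha_D(\cdot-h))\psi_{I'}\psi_{I''}\bigr\|_{L^2(P)}^2
  \le e_I^2:=C|I|^{1/2}\int_I|h'_t|\,dt .
\]
Here we used Fatou's lemma, and the Cameron--Martin theorem for the almost sure
convergence of $\alpha^a_D(\cdot-h)$. The squared Hellinger distance is
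subadditive on products, so
\[
  d_I\le c_I\bigl((d_{I'}^2+d_{I''}^2)^{1/2}+\lambda e_I/2\bigr).
\]
Let $x_k^2$ be the sum of $d_I^2$ over the dyadic intervals of length $2^{-k}$.
Minkowski's inequality yields
\[
  x_k\le\exp(C2^{-k/2})\bigl(x_{k+1}+C2^{-k/4}\|h\|_H^{1/2}\bigr).
\]
If $|I|=2^{-k}\le\eps$, then there is no interaction on $I$, and
$d_I^2=2-2\exp(-\frac18\int_I|h'|^2)$. So $x_k\le\|h\|_H$ for large $k$.
Iterating, we get $\|\tau_h\nu_\eps-\nu_\eps\|\le2x_0\le C\|h\|_H^{1/2}$.
\end{proof}

\section{The Westwater process is not a semimartingale}\label{sec:west}

\begin{theorem}\label{thm:west}
There is a Borel set $\Gamma\subset C([0,1],\R)$ with the following properties.
\begin{enumerate}[(i)]
\item $\nu(e\cdot\omega\in\Gamma)=1$ for every unit vector $e\in\R^3$.
\item If $Y$ is a continuous real semimartingale on any filtered probability
  space, then $\PP(Y\in\Gamma)=0$.
\end{enumerate}
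In particular, $\nu$ is singular to the law of every continuous semimartingale.
\end{theorem}

We construct bounded integrands that tend to zero, while their integrals against
the Westwater process tend to a non-zero linear function. For a real path $y$
put
\[
  \xi_i=\frac{y_{i/n}-y_{(i-1)/n}}\delta,\qquad
  \zeta_i=\frac{2y_{(i-1/2)/n}-y_{(i-1)/n}-y_{i/n}}\delta,\qquad
  \Psi_i=\zeta_i\sin\xi_{i-1}.
\]
For $i\ge2$ let $\phi^n$ be $\sin\xi_{i-1}$ on the first half of $I_i$ and
$-\sin\xi_{i-1}$ on the second half, both taken open on the left. Let $\phi^n=0$
on $I_1$. Then $\phi^n$ is predictable, $|\phi^n|\le1$, and
\[
  S_n(t):=\delta\sum_{2\le i\le nt}\Psi_i
\]
equals $\int_0^t\phi^n\,dy$ whenever $nt$ is an integer. For each path, the
functions $\phi^n$ are pairwise orthogonal in $L^2[0,1]$.

Under $\nu$ we take $y$ to be the first coordinate of $\omega$. The flip of
$I_i$ changes the sign of $\Psi_i$, and the flips of the other cells preserve
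it.

\begin{proposition}\label{prop:weak}
We have $\sup_{n,t}\nu[S_n(t)^2]<\infty$. There is $m>0$ such that
$S_n(t)\to mt$ weakly in $L^2(\nu)$ for every $t\in[0,1]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:west}]
Let $t_1,t_2,\dots$ be the dyadic rationals of $[0,1]$. The vectors
\[
  \bigl(\phi^n,\,(2^{-l}(S_n(t_l)-mt_l))_{l\ge1}\bigr)
  \in L^2(\nu\otimes dt)\oplus\bigoplus_{l\ge1}L^2(\nu)
\]
tend weakly to zero. By Mazur's lemma, for each $k$ there is a finite convex
combination of those with $n\ge2^k$ that has norm at most $2^{-k}$. Let
$\bar\phi^k$ and $\bar S_k$ be the corresponding combinations of $\phi^n$ and
$S_n$. Let $\Gamma$ be the set of paths for which $\bar\phi^k\to0$ in $L^2[0,1]$
and $\bar S_k(t_l)\to mt_l$ for every $l$. Then (i) holds for the first
coordinate, and by rotation invariance for every $e$.

Suppose that $Y=Y_0+M+A$ is a continuous semimartingale with
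$\PP(Y\in\Gamma)>0$. By stopping at a large level we may assume that $[M]_1$ and
the variation of $A$ are bounded. The processes $\bar\phi^k(Y)$ are bounded by
one. So there are convex combinations of the tails of this sequence that
converge to a bounded predictable $\phi$, in $L^2$ of the finite measure
$\PP\otimes(dt+d[M]+|dA|)$.

Almost surely on $\{Y\in\Gamma\}$ we then have $\phi_t=0$ for Lebesgue almost
every $t$, and
\[
  \int_0^t\phi\,dM+\int_0^t\phi\,dA=mt
\]
for all dyadic $t$, hence for all $t$. On this event the continuous martingale
$\int\phi\,dM$ has finite variation, so it vanishes there. Thus
$\phi\,dA=m\,dt$. This is impossible, because the measure on the left is carried
by a Lebesgue null set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weak}]
Let $2\le i<j$, and let $\pi$ be the partition generated by $I_i$ and $I_j$.
Write $J_\pi=J'+A+A'+\alpha_{ij}$. Here $A$ collects the terms that involve
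$I_i$ but not $I_j$, $A'$ those that involve $I_j$ but not $I_i$, and $J'$ those
that involve neither. The measure $\mu=c_\pi e^{-\lambda J'}\nu^\pi$ is tame and
invariant under both flips. The flip of $I_j$ preserves $A$, and the flip of
$I_i$ preserves $A'$. Hence
\[
  \mu[\Psi_i\Psi_je^{-\lambda A}e^{-\lambda A'}]
  =\mu[\Psi_i\Psi_j(e^{-\lambda A}-1)(e^{-\lambda A'}-1)] .
\]
By Lemma \ref{lem:moments} and the Schwarz inequality,
\begin{align*}
  |\nu[\Psi_i\Psi_j]|
  &\le\lambda\mu[|\zeta_i\zeta_j|\alpha_{ij}]+\lambda^2\mu[|\zeta_i|A\,|\zeta_j|A']\\
  &\le C\int_{I_i}\int_{I_j}(u-t)^{-3/2}du\,dt+C/n .
\end{align*}
The sum of these bounds over $i<j$ is at most $Cn$. Since also
$\nu[\Psi_i^2]\le C$, the first claim follows.

Now let $G$ be a bounded Lipschitz function of the values at finitely many
dyadic times. Such functions are dense in $L^2(\nu)$, and for large $n$ the
flips of the cells preserve $G$. Put
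\[
  A_i=\alpha([0,(i-1)/n],I_i)+\alpha(I_i,[i/n,1]).
\]
The measure $\mu_i=e^{\lambda A_i}\nu$ is tame and invariant under the flip of
$I_i$, so $\mu_i[G\Psi_i]=0$. We have $|1-(1+x)e^{-x}|\le x^2$ for $x\ge0$. Thus
Lemma \ref{lem:moments} gives $\nu[G\Psi_i(1+\lambda A_i)]=O(1/n)$, and
\begin{equation}\label{eq:mean}
  \nu[G\,S_n(t)]=-\frac\lambda n\sum_{2\le i\le nt}\nu[G\Psi_iA_i/\delta]+O(\delta).
\end{equation}
The terms of this sum are uniformly bounded. We find their limit when
$n\to\infty$ and $i/n\to x\in(0,1)$.

Keep in $A_i$ only the times within distance $k/n$ of $I_i$. By Lemma
\ref{lem:moments} this changes the term by $O(k^{-1/2})$. Then replace $\alpha$
by $\alpha^{a/n}$. By Proposition \ref{prop:cut}(i) and (iii) this changes it by
$O((ka)^{1/4})$. After these steps, $\Psi_iA_i/\delta$ has become the continuous
functional
\[
  F_{k,a}=\zeta\sin\xi\cdot\bigl(\alpha^a([-k,0],[0,1])+\alpha^a([0,1],[1,1+k])\bigr)
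\]
of the rescaled path $t\mapsto\delta^{-1}(\omega_{(i-1+t)/n}-\omega_{(i-1)/n})$.
In terms of the first coordinate of this path, $\xi=y_0-y_{-1}$ and
$\zeta=2y_{1/2}-y_0-y_1$. The functional is at most a constant times $|\zeta|$
in absolute value, so it is uniformly integrable. By Lemma \ref{lem:local}(ii)
the modified term tends to $\nu[G]\,\E[F_{k,a}]$, where $\E$ refers to a
two-sided Brownian motion.

Let $c_\xi$ and $c_\zeta$ be the covariances of $\xi$ and $\zeta$ with
$y_u-y_t$, and let $r=a+u-t$. The weight $p_a(\omega_u-\omega_t)$ has mean
$p_r(0)$. Under the normalized weighted law, $(\xi,\zeta)$ is a centred Gaussian
pair with covariance $-c_\xi c_\zeta/r$, and $\xi$ has variance $1-c_\xi^2/r$.
So
\[
  \E[\zeta\sin\xi\;p_a(\omega_u-\omega_t)]
  =-p_r(0)\,\frac{c_\xi c_\zeta}r\,\exp\Bigl(\frac{c_\xi^2}{2r}-\frac12\Bigr).
\]
If $t\ge0$, then $c_\xi=0$. If $t<0<u<1$, then $c_\xi=|t|\wedge1$ and
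$c_\zeta=u\wedge(1-u)$. Let $a\to0$ and then $k\to\infty$. We find that
$\nu[G\Psi_iA_i/\delta]\to-m_0\,\nu[G]$, where
\[
  m_0=\int_{-\infty}^0\int_0^1
  \frac{(|t|\wedge1)(u\wedge(1-u))}{(2\pi)^{3/2}(u-t)^{5/2}}
  \exp\Bigl(\frac{(|t|\wedge1)^2}{2(u-t)}-\frac12\Bigr)du\,dt\in(0,\infty).
\]
Dominated convergence in \eqref{eq:mean} proves the second claim with
$m=\lambda m_0$.
\end{proof}

\section{Some technical results}\label{sec:tech}

In the three lemmas of this section $\eps>0$ is fixed, and the constants do not
depend on it. Let $Z(t)$ be the Wiener expectation of the weight that defines
$\nu^t_\eps$, and let $q_t$ now be the density of $\omega_t$ under $\nu^t_\eps$.
For a partition $\pi$ of $[0,T]$ the definitions give
\begin{equation}\label{eq:gibbs}
  \nu^T_\eps=c^\eps_\pi\,e^{-\lambda J^\eps_\pi}\nu^\pi_\eps,\qquad
  c^\eps_\pi=\frac{\prod_{I\in\pi}Z(|I|)}{Z(T)}\ge1,
\end{equation}
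where $J^\eps_\pi$ is defined like $J_\pi$, with each rectangle intersected with
$\{u-t\ge\eps\}$.

Estimates like the first one below are the basis of the construction of
\cite{Bol}. We include a proof of the form that we need.

\begin{lemma}\label{lem:gauss}
For $t,T\le1$ we have $|q_t-p_t|\le C\sqrt t\,p_{2t}$ and
$c^\eps_\pi\le\exp(C\sum_{I\in\pi}|I|^{1/2})$. In particular $\nu^\pi_\eps$ is
tame if $\pi$ has at most five blocks.
\end{lemma}

\begin{proof}
Put $\kappa(t)=\sup_{s\le t}Z(s)Z(t-s)/Z(t)$. Say that $t$ is $M$-regular if
$\kappa(s)\le M$ and $q_s\le Mp_{2s}$ for all $s\le t$.

Suppose that $t/2$ is $M$-regular, and let $\pi$ consist of the two halves of
$[0,t]$. For $s<t/2<u$, the law of $(\omega_s,\omega_u,\omega_t)$ under
$\nu^\pi_\eps$ is at most $M^6$ times its law under $P_2$. By Fatou's lemma, the
image of $\lambda J^\eps_\pi\,\nu^\pi_\eps$ under $\omega_t$ has density at most
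\[
  \lambda M^6\int_0^{t/2}\!\int_{t/2}^tp_{2(u-s)}(0)\,p_{2(t-u+s)}\,du\,ds
  \le\theta\,p_{2t},\qquad\theta=C_0M^6\sqrt t .
\]
Here we used $p_{2r}\le(t/r)^{3/2}p_{2t}$ for $r\le t$, and $C_0$ depends only
on $\lambda$. Jensen's inequality gives $c^\eps_\pi\le e^\theta$. For $s\le t/2$
we have $Z(s)Z(t-s)\le Z(s)Z(t/2-s)Z(t/2)$. Together with
$1-\lambda J_\pi^\eps\le c_\pi^\eps e^{-\lambda J^\eps_\pi}\le e^\theta$, this
yields
\begin{equation}\label{eq:double}
  \kappa(t)\le e^\theta\kappa(t/2),\qquad
  |q_t-q_{t/2}*q_{t/2}|\le M^2(e^\theta-1)\,p_{2t}.
\end{equation}
In particular $t$ is $M^2e^\theta$-regular.

We also need that, for an even function $g$ with integral zero and for
$s\le t/2$,
\begin{equation}\label{eq:second}
  |g|\le p_{2s}\quad\Longrightarrow\quad|p_{t-s}*g|\le C(s/t)\,p_{2t}.
\end{equation}
Indeed,
\[
  2p_{t-s}*g(x)=\int\bigl(p_{t-s}(x+y)+p_{t-s}(x-y)-2p_{t-s}(x)\bigr)g(y)\,dy .
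\]
The second difference is at most
$Ct^{-1}|y|^2\int_{-1}^1p_{3(t-s)/2}(x+ry)\,dr$ in absolute value, and
$|y|^2p_{2s}(y)\le Cs\,p_{5s/2}(y)$. Integration in $y$ produces Gaussian
densities with variances between $3t/4$ and $2t$, which proves
\eqref{eq:second}.

Put $v_t=q_t-p_t$. We show that for a large $K\ge1$, depending only on
$\lambda$,
\begin{equation}\label{eq:induction}
  \kappa(t)\le e^{K\sqrt t},\qquad|v_t|\le K\sqrt t\,p_{2t}
  \qquad\text{for }t\le K^{-4}.
\end{equation}
For $t\le\eps$ we have $\kappa(t)=1$ and $v_t=0$. Let $t\le K^{-4}$, and suppose
that \eqref{eq:induction} holds up to $t/2$. Then $t/2$ is $4$-regular, and
\eqref{eq:double} gives the bound on $\kappa(t)$ if $K\ge4^7C_0$. For $s\le t$
the function
\[
  g_s=v_s-2p_{s/2}*v_{s/2}=(q_s-q_{s/2}*q_{s/2})+v_{s/2}*v_{s/2}
\]
is even and has integral zero. By \eqref{eq:double} and $K^2\sqrt s\le1$ we have
$|g_s|\le C\sqrt s\,p_{2s}$, with $C$ independent of $K$. With $t_k=2^{-k}t$,
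iteration gives the finite sum
\[
  v_t=g_t+\sum_{k\ge1}2^k\,p_{t-t_k}*g_{t_k}.
\]
By \eqref{eq:second}, $|v_t|\le C\sum_{k\ge0}\sqrt{t_k}\,p_{2t}$. This is at
most $K\sqrt t\,p_{2t}$ if $K$ is large, and \eqref{eq:induction} follows by
induction.

A bounded number of further applications of \eqref{eq:double} shows that $1$ is
$C$-regular. This extends the bound on $q_t-p_t$ to all $t\le1$. By Jensen's
inequality it also gives, for $s+s'\le1$,
\[
  \log\frac{Z(s)Z(s')}{Z(s+s')}\le C\int_0^s\int_s^{s+s'}(u-t)^{-3/2}du\,dt
  \le C\sqrt s .
\]
Removing the blocks of $\pi$ one at a time, we get the bound on $c^\eps_\pi$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $0<u<u'<T\le1$, and let $\rho$ be the density of $(\omega_u,\omega_{u'})$
under $\nu^T_\eps$. Put $d=\min(u,u'-u,T-u')$ and $\Lambda=(u(u'-u))^{-3/4}$.
Let $\Delta_v$ be the difference operator with step $v\in\R^3$ in either one of
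the two variables. Then
\[
  \|\Delta_v\rho\|_{L^2(\R^6)}\le C\Lambda\,\bigl(1\wedge(|v|^2/d)\bigr)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $\bar\rho(x,x')=p_{2u}(x)p_{2(u'-u)}(x'-x)$. Then
$\|\bar\rho\|_\infty\le C\Lambda^2$ and $\|\bar\rho\|_2\le C\Lambda$. So, if
$\mu$ is tame, the density of $(\omega_u,\omega_{u'})$ under a signed measure
$F\mu$ has $L^2$ norm at most $C\Lambda\,\mu[F^2]^{1/2}$. In particular
$\|\rho\|_2\le C\Lambda$.

We treat the first variable. For the second one the cuts are made around $u'$,
and the proof is the same. Let $0<r<d$, and let $\pi$ be the partition with cuts
at $u-r$, $u$ and $u+r$. Write $J^\eps_\pi=J'+A$, where $J'$ is the interaction
of the two outer blocks, and put $\mu=c^\eps_\pi e^{-\lambda J'}\nu^\pi_\eps$.
Then $\nu^T_\eps=e^{-\lambda A}\mu$, and $\mu[A^2]\le Cr$ by Lemma
\ref{lem:moments}. Hence the density $\rho'$ of $(\omega_u,\omega_{u'})$ under
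$\mu$ satisfies $\|\rho-\rho'\|_2\le C\Lambda\sqrt r$.

The variable $J'$ depends on the two inner blocks only through
$\omega_{u+r}-\omega_{u-r}$. Therefore
\[
  \rho'(x,x')=\iint q_r(x-y)\,q_r(y'-x)\,\Phi(y,y',x')\,dy\,dy',
\]
where $0\le\Phi(y,y',x')\le Cp_{2(u-r)}(y)\,p_{2(u'-u-r)}(x'-y')$. Let $\rho''$
be given by the same formula with $p_r$ in place of $q_r$. By Lemma
\ref{lem:gauss}, $|\rho'-\rho''|\le C\sqrt r\,\bar\rho$. Differentiating the
Gaussian factors, we get $|D_x^2\rho''|\le Cr^{-1}\bar\rho$. Thus
\[
  \|\Delta_v^2\rho\|_2\le C\Lambda(\sqrt r+|v|^2/r).
\]
For $0<|v|^2<d$ take $r=d(|v|^2/d)^{2/3}$. This gives
$\|\Delta_v^2\rho\|_2\le C\Lambda(|v|^2/d)^{1/3}$, which is trivially true for
the other $v$ as well. Finally
$\Delta_v=\frac12\Delta_{2v}-\frac12\Delta_v^2$, so
\[
  \|\Delta_v\rho\|_2\le\sum_{k\ge0}2^{-k-1}\|\Delta^2_{2^kv}\rho\|_2
  \le C\Lambda(|v|^2/d)^{1/3}.\qedhere
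\]
\end{proof}

\begin{lemma}\label{lem:alpha}
Let $I<I'$ be blocks of $\pi$ of length at most $r$, and let
$D\subset I\times I'$ be a Borel set. Let $h$ be a continuous path with
$|h_u-h_t|\le\eta$ on $D$. Then for $0<b\le a$
\[
  \nu^\pi_\eps\bigl[(\alpha^a_D(\cdot-h)-\alpha^b_D)^2\bigr]\le C\sqrt r\,(\eta+\sqrt a).
\]
\end{lemma}

\begin{proof}
Take $(t,u),(t',u')\in D$ such that the four times are distinct interior points
of their blocks. The vector $(\omega_u-\omega_t,\omega_{u'}-\omega_{t'})$ is a
sum of independent contributions from $I$, from $I'$, and from the time between
them. So it has a continuous density $\rho=\rho_1*\rho_2*\chi$, where $\chi$ is
a probability measure. Up to the order of the variables, $\rho_2$ is a density
as in Lemma \ref{lem:density}, and by flip invariance so is $\rho_1$.

Let $N,N'$ be independent standard Gaussian vectors. Put $V=h_u-h_t+\sqrt aN$
and $W=\sqrt bN$, and define $V',W'$ in the same way from $t',u',N'$. The
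expectation in the statement is the integral over $D\times D$ of
\[
  \E[\rho(V,V')-\rho(V,W')-\rho(W,V')+\rho(W,W')].
\]
Let the difference in the first variable act on $\rho_1$, and the difference in
the second variable on $\rho_2$. By the Schwarz inequality the absolute value of
the integrand is at most
\[
  \E\|\Delta_{V-W}\rho_1\|_2\cdot\E\|\Delta_{V'-W'}\rho_2\|_2 .
\]

Both $\E|V-W|^2$ and $\E|V'-W'|^2$ are at most $\vartheta=\eta^2+3a$. Apply
Lemma \ref{lem:density} and Jensen's inequality, and enlarge $D$ to
$I\times I'$. We obtain a product of two integrals, with $T=|I|$ and $T=|I'|$,
each of which satisfies
\[
  \iint_{0<u<u'<T}(u(u'-u))^{-3/4}\bigl(1\wedge(\vartheta/d)\bigr)^{1/3}du\,du'
  \le C(T\vartheta)^{1/4}.
\]
To check this where $d=u$ or $d=u'-u$, use
$\int_0^\infty x^{-3/4}(1\wedge(\vartheta/x))^{1/3}dx=C\vartheta^{1/4}$. Where
$d=T-u'$, bound the last factor by $(\vartheta/d)^{1/4}$. The product is at most
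$C\sqrt{r\vartheta}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cut}]
We have $\nu^\pi_\eps\to\nu^\pi$ weakly, and $\alpha^a_D$ is bounded and
continuous. So Lemma \ref{lem:alpha} with $h=0$ also holds for $\nu^\pi$. Under
each of these measures $\alpha_D^{2^{-k}}$ converges at a geometric rate in
$L^2$, hence almost surely. This proves (iii) and the finiteness of $J_\pi$.
Part (ii) follows from Lemma \ref{lem:gauss} by weak convergence.

Let $F$ be bounded and continuous, and put $J^{(a)}=\sum_{I<I'}\alpha^a(I,I')$.
By Lemma \ref{lem:alpha} and the bound $p_a\le a^{-3/2}$,
\[
  \nu^\pi_\eps[|J^\eps_\pi-J^{(a)}|]\le C'(a^{1/4}+\eps a^{-3/2}).
\]
Letting $\eps\to0$ and then $a\to0$, we get
$\nu^\pi_\eps[Fe^{-\lambda J^\eps_\pi}]\to\nu^\pi[Fe^{-\lambda J_\pi}]$. The
case $F=1$ shows that $c^\eps_\pi$ converges. Now (i) follows from
\eqref{eq:gibbs} and Lemma \ref{lem:gauss}.
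\end{proof}

\end{document}
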